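# A short proof of the Farb–Wolfson theorem on the resultant = 1 hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb and Wolfson computed the ℓ-adic cohomology, with its Frobenius action, of the variety of pairs of monic degree $n$ polynomials with resultant 1. Their theorem holds for all but finitely many characteristics prime to $n$. We give a short proof that works in every characteristic. It has two ingredients: the Künneth formula on a torus, and the number of coprime pairs of polynomials over a finite field.

## 1. Introduction

Let $q$ be a power of a prime $p$, let $k=\overline{\mathbb F}_q$, and let $E=\overline{\mathbb Q}_\ell$ with $\ell\ne p$. For a variety $X$ over $\mathbb F_q$, write $H^*(X)$ and $H^*_c(X)$ for the ordinary and compactly supported étale cohomology of $X_k$ with coefficients in $E$. The geometric Frobenius $F$ acts on these spaces. It acts on $E(-i)$ by $q^i$.

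Let $P_m\cong\mathbb A^m$ be the space of monic polynomials of degree $m$. For monic $f$ and $g$ put
$$\operatorname{Res}(f,g)=\prod_{g(y)=0}f(y),$$
with roots counted with multiplicity. This is the determinant of multiplication by $f$ on $k[z]/(g)$. It equals the Sylvester determinant used in [FW2], as one sees by reducing the rows $z^jf$ modulo $g$. Define
$$C_{m,n}=\{(f,g)\in P_m\times P_n:\operatorname{Res}(f,g)\neq0\},\qquad R_n=\{(f,g)\in P_n\times P_n:\operatorname{Res}(f,g)=1\}.$$

The group $\mathbb G_m$ acts on $C_{n,n}$ by $t\cdot(f,g)=(g+t(f-g),\,g)$, and this multiplies the resultant by $t^n$. So $\mu=\mu_n(k)$ acts on $(R_n)_k$. We let $\zeta\in\mu$ act on cohomology by $(\zeta^{-1})^*$. The group $\mu$ is cyclic of order $n'$, the prime-to-$p$ part of $n$.

For $d\mid n'$, let $V_d$ be the $E$-vector space with basis $v_\chi$ indexed by the characters $\chi:\mu\to E^\times$ of exact order $d$. Give it the actions
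$$\zeta v_\chi=\chi(\zeta)v_\chi,\qquad Fv_\chi=v_{\chi^q}.$$

**Theorem.** *Let $n\geq1$ and let $q$ be any prime power. For each $d\mid n'$ there is an isomorphism, compatible with $F$ and $\mu$,*
$$H^{2i}(R_n)\cong V_d(-i),\qquad\text{where } i=n-n/d.$$
*All other cohomology groups of $R_n$ vanish.*

This contains every assertion of [FW2, Theorem 1.1], as we check in §4.

### Previous results

Segal and Selby [SS] computed the rational cohomology over $\mathbb C$, with its $\mu_n$-action, in their work on monopoles. Farb and Wolfson [FW2] proved the Theorem for all but finitely many primes $p\nmid n$, without identifying the exceptions. The exceptions arise because they import a topological vanishing theorem from [SS], and they remark that they know no algebraic proof of it. Cazanave's appendix to [FW2] counts $R_n(\mathbb F_q)$ for all $q$ by continued fractions, but does not compute cohomology.

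There is related later work over $\mathbb C$. Brogan [B] computes the nearby cycles of the Hankel determinant using perverse sheaves and Hodge theory. Jin [J] computes the cohomology of universal centralizers of adjoint groups by attaching handles. In type A, Jin's results give the $\mu_n$-invariant part and the case of prime $n$. I know of no proof of the ℓ-adic statement other than that of [FW2].

### What is new

The Theorem has no exceptional primes, and it covers the case $p\mid n$. The main contribution, however, is the simpler proof. We compute on $\mathbb G_m\times R_n$, which is a cyclic cover of $C_{n,n}$. The part of its cohomology belonging to characters of order $d$ reduces in one step to the untwisted cohomology of $C_{n,n/d}$. That cohomology can be read off from a point count.

| The proof in [FW2] uses | Here this is replaced by |
|---|---|
| The topological vanishing theorem of [SS], Artin's comparison theorem, and Deligne's generic base change | The Künneth formula on a torus (Lemma 1) |
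| A product decomposition of a subvariety of $R_n$, its descent to $\mathbb F_q$, induced representations, and a separate analysis of Frobenius | The identity $\operatorname{Res}(f,h^d)=\operatorname{Res}(f,h)^d$ (Lemma 1) |
| The cohomology of $C_{n,n}$, proved in [FW1] by topological stabilization maps, a double induction, and a comparison theorem for subspace arrangements | One exact sequence and a count (Lemma 2) |
| A spectral sequence and a monodromy argument for $C_{n,n}\to C_{n,n}/\mathbb G_m$ | The Künneth formula for $\mathbb G_m\times R_n$ |

No result of [SS], [FW1] or [FW2] is assumed, and the proof never leaves characteristic $p$.

Several ideas are borrowed. That characters of order $d$ are carried by the locus where $g$ is a $d$-th power is the insight of Segal and Selby. Our proof of this is the sheaf form of the classical fact that a nontrivial Dirichlet character sums to zero. Hoang [H] also pulls back Kummer sheaves by the resultant, on spaces of squarefree pairs. The fact about hyperplane complements reproved in Lemma 2 is due to Lehrer [L] and Kim [K]. The count of coprime pairs is classical, and both it and the cover by ordered roots appear in [FW1].

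## 2. Standard tools

We use the following general facts about ℓ-adic cohomology [D, M]. All are compatible with $F$.

* **Excision.** For $Z\subset X$ closed with complement $U$, and any constructible coefficients, there is a long exact sequence
$$\cdots\to H_c^{j-1}(Z)\to H_c^j(U)\to H_c^j(X)\to H_c^j(Z)\to\cdots.$$
* **Base change.** If a constructible sheaf on $X$ has $H_c^*=0$ on the fibre of $X\to Y$ over every $k$-point, then it has $H_c^*=0$ on $X$. Direct image by a finite map commutes with base change and preserves $H^*$ and $H_c^*$.
* **Künneth.** $H_c^*(X\times Y,\mathcal A\boxtimes\mathcal B)=H_c^*(X,\mathcal A)\otimes H_c^*(Y,\mathcal B)$, and likewise for $H^*$.
* **Transfer.** $H_c^*(X/G)=H_c^*(X)^G$ for a finite group $G$ acting on an affine variety $X$.
* **Duality.** $H^j(X,\mathcal A^\vee)=H_c^{2N-j}(X,\mathcal A)^\vee(-N)$ for $X$ smooth of pure dimension $N$ and $\mathcal A$ lisse.
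* **Trace formula.** $|X(\mathbb F_{q^s})|=\sum_j(-1)^j\operatorname{tr}(F^s\mid H_c^j(X))$.

Also, $H_c^*(\mathbb A^N)$ is $E(-N)$ in degree $2N$. The cohomology $H^*(\mathbb G_m)$ is $E$ in degree 0 and $E(-1)$ in degree 1, and translations act trivially on it.

**Kummer sheaves** (see [D, *Sommes trigonométriques*, §§1–2]). Let $[n]:\mathbb G_m\to\mathbb G_m$ be the $n$-th power map, and put $\mathcal K=[n]_*E$. Let $\zeta\in\mu$ act on $\mathcal K$ by pullback along $t\mapsto\zeta t$.

Over $k$, the map $[n]$ is a connected étale Galois cover with group $\mu$, up to a purely inseparable map, which does not affect étale sheaves. So over $k$ the sheaf $\mathcal K$ is the sum of lisse eigensheaves $L_\chi$ of rank one, with $L_1=E$. They have two standard properties.

**(K1)** The pullback of $L_\chi$ under $(t_1,\dots,t_r)\mapsto t_1^{e_1}\cdots t_r^{e_r}$ is $L_{\chi^{e_1}}\boxtimes\cdots\boxtimes L_{\chi^{e_r}}$.

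**(K2)** $H_c^*(\mathbb G_m,L_\chi)=0$ for $\chi\ne1$. Indeed, $\bigoplus_\chi H_c^*(\mathbb G_m,L_\chi)=H_c^*(\mathbb G_m)$, and the term $\chi=1$ already has the full dimension.

For $d\mid n'$, let $\mathcal K_d$ be the sum of the $L_\chi$ with $\chi$ of exact order $d$. It is defined over $\mathbb F_q$, because Galois conjugation preserves the order of a character. It is self-dual, compatibly with $F$ and $\mu$, because the pairing "multiply and sum over the fibre" on $\mathcal K$ pairs $L_\chi$ perfectly with $L_{\chi^{-1}}$.

The stalk of $\mathcal K$ at 1 is the space of functions $\mu\to E$, on which $F$ acts by composition with $\zeta\mapsto\zeta^q$. So the stalk of $\mathcal K_d$ at 1 is $V_d$, with $v_\chi$ the function $\chi$. In particular $V_d$ is self-dual. By (K1), the sheaf $[d]^*\mathcal K_d$ is constant over $k$. Taking its stalk at 1 gives:

**(K3)** $[d]^*\mathcal K_d$ is the constant sheaf $V_d$, compatibly with $F$ and $\mu$.

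## 3. The proof

**Lemma 1.** *Let $d\mid n'$ and $a=n/d$. Then, compatibly with $F$ and $\mu$,*
$$H_c^*(C_{n,n},\operatorname{Res}^*\mathcal K_d)\cong H_c^*(C_{n,a})\otimes V_d.$$

*Proof.* Since $d$ is invertible in $\mathbb F_q$, the coefficients of $h\in P_a$ can be solved for successively as polynomials in the top coefficients of $h^d$. So $(f,h)\mapsto(f,h^d)$ identifies $C_{n,a}$ with the closed locus in $C_{n,n}$ where $g$ is a $d$-th power. There we have $\operatorname{Res}(f,h^d)=\operatorname{Res}(f,h)^d$. By (K3), the sheaf $\operatorname{Res}^*\mathcal K_d$ restricts to the constant sheaf $V_d$ on this locus.

By excision and base change, it remains to show that $\operatorname{Res}^*\mathcal K_d$ has $H_c^*=0$ on the fibre of $(f,g)\mapsto g$ over each $g\in P_n(k)$ that is not a $d$-th power. Write
$$g=\prod_{j=1}^r(z-y_j)^{e_j}$$
with the $y_j$ distinct. Some $e_j$ is not divisible by $d$.

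By the Chinese remainder theorem, the Taylor coefficients of $f$ at $y_j$ of orders less than $e_j$, for $j=1,\dots,r$, are coordinates on $P_n$. In these coordinates the fibre is $\mathbb G_m^r\times\mathbb A^{n-r}$, with torus coordinates $t_j=f(y_j)$, and the resultant is $\prod_j t_j^{e_j}$. If $\chi$ has order $d$, then some $\chi^{e_j}$ is nontrivial. The vanishing now follows from (K1), (K2) and Künneth. ∎

**Lemma 2.** *Let $m,a\ge1$ and $N=m+a$. Then $H_c^j(C_{m,a})\cong E(N-j)$ for $j=2N-1$ and $j=2N$, and $H_c^j(C_{m,a})=0$ otherwise.*

*Proof.* Let $U\subset\mathbb A^N$ be the complement of finitely many affine hyperplanes defined over $\mathbb F_q$. We claim that every eigenvalue of $F$ on $H_c^j(U)$ equals $q^{j-N}$.

We induct on the number of hyperplanes, for all $N$ at once. The claim holds for $U=\mathbb A^N$. Otherwise write $U=U'\setminus H$, where $H$ is one of the hyperplanes and $U'$ is the complement of the others. In the exact sequence
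$$H_c^{j-1}(U'\cap H)\to H_c^j(U)\to H_c^j(U'),$$
both $U'\subset\mathbb A^N$ and $U'\cap H\subset H\cong\mathbb A^{N-1}$ are complements of fewer hyperplanes. This proves the claim.

Ordering the roots of $f$ and $g$ presents $C_{m,a}$ as the quotient by $S_m\times S_a$ of the hyperplane complement
$$\{(x,y)\in\mathbb A^m\times\mathbb A^a: x_\alpha\ne y_\beta\text{ for all }\alpha,\beta\}.$$
By transfer, the claim holds for $C_{m,a}$ too. So for every power $Q$ of $q$, the trace formula gives
$$|C_{m,a}(\mathbb F_Q)|=\sum_j(-1)^j\dim H_c^j(C_{m,a})\;Q^{\,j-N}.\tag{1}$$

On the other hand, sorting all pairs of monic polynomials by the degree $s$ of their greatest common divisor gives
$$Q^{m+a}=\sum_{s=0}^{\min(m,a)}Q^s\,|C_{m-s,a-s}(\mathbb F_Q)|.$$
Subtract $Q$ times the same identity for $(m-1,a-1)$. This leaves
$$|C_{m,a}(\mathbb F_Q)|=Q^N-Q^{N-1}.$$
Since this and (1) hold for infinitely many $Q$, we may compare coefficients. That gives the dimensions, and the claim gives the action of $F$. ∎

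**Proof of the Theorem.** The map $(t,x)\mapsto(t,\,t\cdot x)$ is an isomorphism
$$\mathbb G_m\times R_n\;\cong\;\{(t,y)\in\mathbb G_m\times C_{n,n}:t^n=\operatorname{Res}(y)\},$$
with inverse $(t,y)\mapsto(t,\,t^{-1}\cdot y)$. The right side is the pullback of $[n]$ along $\operatorname{Res}$. So Künneth and base change give
$$H^*(\mathbb G_m)\otimes H^*(R_n)\cong H^*(C_{n,n},\operatorname{Res}^*\mathcal K).$$
This isomorphism is $\mu$-equivariant. Indeed, $(t,y)\mapsto(\zeta t,y)$ corresponds to $(t,x)\mapsto(\zeta t,\,\zeta^{-1}\cdot x)$, and translations act trivially on $H^*(\mathbb G_m)$.

Fix $d\mid n'$, and put $a=n/d$ and $i=n-a$. Let $W^j\subset H^j(R_n)$ be the sum of the eigenspaces for the characters of $\mu$ of order $d$. Taking this part of both sides gives
$$W^j\oplus W^{j-1}(-1)\cong H^j(C_{n,n},\operatorname{Res}^*\mathcal K_d).\tag{2}$$

The variety $C_{n,n}$ is open in $\mathbb A^{2n}$, so duality applies. By Lemma 1, the right side of (2) is
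$$H_c^{4n-j}(C_{n,a})^\vee\otimes V_d(-2n).$$
By Lemma 2, this is $V_d(-i)$ for $j=2i$, it is $V_d(-i-1)$ for $j=2i+1$, and it is zero otherwise.

A nonzero $W^j$ contributes to (2) in both degrees $j$ and $j+1$. Hence $W^j=0$ for $j\ne2i$, and $W^{2i}\cong V_d(-i)$. Every character of $\mu$ has order dividing $n'$, and distinct $d$ give distinct $i$. The Theorem follows. ∎

## 4. The statement of Farb and Wolfson

We now recover [FW2, Theorem 1.1] in its original form, with no excluded primes. Put $\mathcal O_a=\{1\le m\le n:\gcd(m,n)=a\}$, and let $\varphi$ be Euler's function.

**Corollary.** *Let $p$ be any prime not dividing $n$, let $q$ be a power of $p$, and write $\mathsf H^j=H^j_{\text{ét}}((R_n)_k,\mathbb Q_\ell)$.*

1. *The cohomology is pure: every eigenvalue of $F$ on $\mathsf H^j$ has absolute value $q^{j/2}$.*
2. *The $\mu_n$-invariants are $\mathbb Q_\ell(0)$, in degree 0.*
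3. *$\mathsf H^j=0$ for odd $j$.*
4. *For $i>0$, the group $\mathsf H^{2i}$ is nonzero exactly when $i<n$ and $(n-i)\mid n$. In that case put $d=n/(n-i)$. Then $\mathsf H^{2i}$ has dimension $\varphi(d)$, and*
$$\mathsf H^{2i}\otimes_{\mathbb Q_\ell}\mathbb C\cong\Big(\bigoplus_{m\in\mathcal O_{n-i}}\mathbb C\,v_m\Big)\otimes\mathbb Q_\ell(-i),\qquad Fv_m=v_{qm\bmod n}.$$
*If $q\equiv1\pmod d$, then $F$ acts on $\mathsf H^{2i}$ by the scalar $q^i$, with trace $\varphi(d)q^i$, so $\mathsf H^{2i}$ is of Tate type. Otherwise the trace is 0 and $\mathsf H^{2i}$ is not of Tate type.*

*Proof.* Any embedding $\mathbb Q_\ell\to\mathbb C$ extends to $E$, so we may work over $E$. Here $n'=n$. Fix a generator $\chi_1$ of the character group of $\mu$, and put $v_m=v_{\chi_1^m}$. The character $\chi_1^m$ has order $d$ exactly when $m\in\mathcal O_{n/d}$. So the Theorem gives (3) and the description of $\mathsf H^{2i}$ in (4). Its case $d=1$ gives (2).

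On $V_d$, the operator $F$ is a permutation matrix. Its eigenvalues are roots of unity, which gives (1). If $q\equiv1\pmod d$, the permutation is the identity. Otherwise it has no fixed point, so it has trace 0 and an eigenvalue $\omega\ne1$. The eigenvalue $q^i\omega$ on $\mathsf H^{2i}$ is then not a power of $q$. ∎

**The point count.** The last step of §3 can also be run with compact supports, without duality. Since $H_c^*(\mathbb G_m)$ is $E$ in degree 1 and $E(-1)$ in degree 2, the order $d$ part of $H_c^*(R_n)$ is $V_d(1-N)$ in degree $2N-2$, where $N=n+n/d$. The trace formula then gives, for every prime power $q$,
$$|R_n(\mathbb F_q)|=\sum_{d\,\mid\,\gcd(n,\,q-1)}\varphi(d)\,q^{\,n+n/d-1}.$$
This recovers the count of Farb–Wolfson and Cazanave [FW2], including the case $p\mid n$.
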